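\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Faithful modules over Artinian rings]{Faithful modules over Artinian rings and a common generalization of the theorems of Schur and Gulliksen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Artinian local ring whose socle has dimension at most $t$ and let $M$ be a faithful $R$-module of length $n$. In 1972 Gulliksen proved that the length of $R$ is at most $n$ when $t\leq 3$, and that this fails for larger $t$. We determine the largest possible length of $R$ for every $n$ and every $t$, with no hypothesis on the residue field or on the characteristic. It is the maximum of $\sum_s\bigl(1+\min\{t,\lfloor n_s^2/4\rfloor\}\bigr)$ over the partitions $n=\sum_s n_s$. Gulliksen's theorem and Schur's bound for commutative algebras of matrices are the two extreme cases. The proof associates to $M$ a plane partition whose size is the length of $R$ and whose first row and column bound the length of $M$ from below.
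\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Artinian local ring and let $M$ be a faithful $R$-module. We write $\ell$ for the length and $\tau(R)$ for the \emph{type} of $R$, that is the dimension of its socle. If $\tau(R)=1$, then $M$ contains a copy of $R$, so that $\ell(R)\leq\ell(M)$. Gulliksen \cite{Gu} proved that this inequality still holds when $\tau(R)\leq 3$ and that it fails from type $4$ on. For instance, the $4\times 4$ matrices over a field that are the sum of a scalar matrix and of an arbitrary upper right $2\times2$ block form a ring of length $5$ and type $4$, which acts faithfully on a module of length $4$. This leaves the problem of finding the inequality that replaces Gulliksen's one for larger type.

Here we solve this problem for all types. For positive integers $m,n,t$ let
\begin{gather*}
g_t(m):=1+\min\{t,\lfloor m^2/4\rfloor\},\\
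D(n,t):=\max\{g_t(n_1)+\dots+g_t(n_p)\ :\ p\geq 1,\ n_s\geq 1,\ n_1+\dots+n_p=n\}.
\end{gather*}
We prove that \emph{the largest length of an Artinian local ring of type at most $t$ with a faithful module of length $n$ is exactly $D(n,t)$} (Theorem \ref{main}). For example, $D(n,t)=n$ for $t\leq3$ and $D(n,4)=D(n,5)=\lfloor 5n/4\rfloor$. We deduce the best constant $\rho(t)$ for which $\ell(R)\leq\rho(t)\,\ell(M)$ whenever $\tau(R)\leq t$. It is asymptotic to $\sqrt t/2$ (Corollary \ref{constant}).

For $t\geq\lfloor n^2/4\rfloor$ we get $D(n,t)=\lfloor n^2/4\rfloor+1$. This is the bound of Schur \cite{Sc} and Jacobson \cite{Ja} for commutative algebras of matrices, which Cowsik \cite{Co} extended to Artinian rings. As far as we know, no optimal bound valid for all $n$ was available for any $t\geq4$. The closest work is due to Bergman. In \cite{B1} he asks which rings satisfy Gulliksen's inequality and constructs arbitrarily long examples with $\ell(R)/\ell(M)=5/4$. In \cite{B2}, improving a lemma of \cite{Gu}, he shows that the number of generators and the socle dimension of a minimal faithful module have sum at most $\tau(R)+1$. This yields $\ell(R)\leq\lfloor (t+1)/2\rfloor\,\ell(M)$.

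A parallel line of research, which goes back to Gerstenhaber \cite{Ge}, fixes the number of generators of a commutative algebra of $n\times n$ matrices instead of its type. In that setting, bounds linear in $n$ have recently been obtained in \cite{LLSZ,LSZ}; the second paper compares the dimension of a faithful module with a regularized rank, described by a slope filtration. We do not use those methods, and we do not address Gerstenhaber's problem on three matrices.

In section 1 we represent a module by a matrix with entries in the injective hull of the residue field. In section 2 we put this matrix in general position and extract from it a plane partition of size $\ell(R)$ with exactly $\tau(R)$ non-zero entries (Proposition \ref{plane}). This step adapts two known ideas: the use of generic coordinates to obtain a stable initial set, as for generic initial ideals \cite{Ga}, and the permutation argument of algebraic shifting \cite{Ka}. In section 3 we bound $\ell(M)$ from below by the first row and column of the plane partition (Theorem \ref{hook}). In section 4 we construct rings for which that bound is an equality (Proposition \ref{realization}) and prove the main results. The Appendix contains the first values of $D(n,t)$ and an extremal algebra of $9\times 9$ matrices.

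All rings are commutative and all modules are finitely generated. For Matlis duality and multiplicities our reference is \cite{BH}.

\section{Faithful modules and their coefficient matrices}

In this section we translate the faithfulness of a module into a property of a matrix and collect some formulas for lengths.

Let $(R,\m,K)$ be an Artinian local ring and let $E$ be the injective hull of $K$. For a module $M$, we denote by $\mu(M)$ the minimal number of generators and by $\tau(M)$ the dimension of the socle $(0:_M\m)$. By Matlis duality \cite[Section 3.2]{BH}, the functor $\Hom_R(-,E)$ is exact and preserves lengths, $\Hom_R(E,E)=R$ and $\mu(E)=\tau(R)$. If $N$ is a submodule of $E$, the restriction $R\to\Hom_R(N,E)$ is surjective with kernel $\ann N$. Hence
\begin{equation}\label{matlis}
\ell(N)=\ell(R/\ann N)\qquad\text{for every submodule } N\subseteq E.
\end{equation}

\begin{definition}
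A \emph{coefficient matrix} of a non-zero module $M$ is a $b\times a$ matrix $\Phi=(\varphi_{ij})$ with entries in $E$ whose columns generate a submodule of $E^b$ isomorphic to $M$.
\end{definition}

\begin{remark}\label{existence}
(1) Since $M$ embeds in $E^{\tau(M)}$, it has a coefficient matrix with $b=\tau(M)$ rows and $a=\mu(M)$ columns.

(2) An element of $R$ annihilates $M$ if and only if it annihilates all the entries of $\Phi$. By \eqref{matlis}, $M$ is faithful if and only if the entries of $\Phi$ generate $E$.
\end{remark}

A pair $c=(i,j)$ of positive integers is called a \emph{cell}. If $S$ is a set of cells of $\Phi$, we denote by $\langle S\rangle$ the submodule of $E$ generated by the entries $\varphi_c$ with $c\in S$, and we put
$$\delta(c\mid S):=\ell\bigl(\langle S\cup\{c\}\rangle/\langle S\rangle\bigr).$$
When $S=\{d\}$, we simply write $\delta(c\mid d)$.

\begin{lemma}\label{delta}
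Let $c,d$ be cells of $\Phi$ and let $S\subseteq T$ be sets of cells of $\Phi$. Then:

(i) $\delta(c\mid T)\leq\delta(c\mid S)$;

(ii) $\delta(c\mid S)=\ell\bigl((\ann\langle S\rangle)\,\varphi_c\bigr)$;

(iii) $\ell(R\varphi_c\cap R\varphi_d)=\ell(R\varphi_c)-\delta(c\mid d)$.
\end{lemma}

\begin{proof}
Items (i) and (iii) follow from the isomorphism
$$\langle S\cup\{c\}\rangle/\langle S\rangle\cong R\varphi_c/(R\varphi_c\cap\langle S\rangle).$$
For (ii), the module $(\ann\langle S\rangle)\varphi_c$ is isomorphic to $\ann\langle S\rangle/\ann\langle S\cup\{c\}\rangle$. By \eqref{matlis}, the latter has length $\ell(\langle S\cup\{c\}\rangle)-\ell(\langle S\rangle)$.
\end{proof}

\begin{example}\label{schur}
Let $R$ be the quotient of $K[w_{ij}: 1\leq i\leq b,\ 1\leq j\leq a]$ by the square of the ideal of the variables. It has length $ab+1$ and type $ab$, and $E=\Hom_K(R,K)$ has the dual basis $1^*,w_{ij}^*$. Consider the matrix $\Phi=(w_{ij}^*)$. The variable $w_{ij}$ sends the $j$-th column to the vector with $1^*$ in position $i$ and $0$ elsewhere, and it annihilates the other columns. So the columns generate a faithful module of length $a+b$. We call it the \emph{Schur module} of format $b\times a$. For $a=b=2$ we find the example of the Introduction.
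\end{example}

\section{General position and plane partitions}

In this section we show that, after an extension of the ring, all the rows of a coefficient matrix can be made to play the same role, and so can all the columns. This allows us to choose generators of $E$ among the entries in a controlled way.

\begin{definition}
A $b\times a$ matrix $\Phi$ with entries in $E$ is \emph{in general position} if, for every permutation $\sigma$ of the rows and every permutation $\pi$ of the columns, there is an automorphism of the lattice of submodules of $E$ that sends $R\varphi_{ij}$ to $R\varphi_{\sigma(i)\pi(j)}$ for all $i,j$.
\end{definition}

\begin{remark}\label{symmetry}
An automorphism of the lattice of submodules preserves sums, intersections and lengths. It also fixes $\m E$, which is the intersection of the maximal submodules. Thus, if $\Phi$ is in general position, neither the number $\delta(c\mid S)$ nor the validity of a relation $\varphi_c\in\m E+\langle S\rangle$ changes when the same permutations of rows and columns are applied to $c$ and to $S$.
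\end{remark}

\begin{proposition}\label{generic}{\rm (Existence of general position)}
Let $M$ be a faithful $R$-module. There are an Artinian local ring $R'$ and a faithful $R'$-module $M'$ such that
$$\ell(R')=\ell(R),\qquad \tau(R')=\tau(R),\qquad \ell(M')=\ell(M),$$
and such that $M'$ has a $\tau(M)\times\mu(M)$ coefficient matrix in general position.
\end{proposition}

\begin{proof}
Put $b=\tau(M)$ and $a=\mu(M)$, and let $\Phi$ be a $b\times a$ coefficient matrix of $M$. Let $X$ and $Y$ be matrices of independent variables, of sizes $b\times b$ and $a\times a$. Let $R'$ be the localization of $R[X,Y]$ at the prime ideal $\m R[X,Y]$. It is an Artinian local ring, flat over $R$, with maximal ideal $\m R'$. Therefore the functor $-\otimes_RR'$ preserves lengths and commutes with socles and annihilators. So $M':=M\otimes_RR'$ is faithful and the three equalities hold. Moreover, $E':=E\otimes_RR'$ has a simple socle and has length $\ell(R')$. Hence it is the injective hull of the residue field of $R'$, and by flatness $\Phi$ is a coefficient matrix of $M'$.

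The matrices $X$ and $Y$ are invertible over $R'$. Hence the matrix $\Psi=X\Phi Y$, with entries
$$\psi_{ij}=\sum_{p,q}\varphi_{pq}\otimes X_{ip}Y_{qj},$$
is a coefficient matrix of $M'$ too. Given permutations $\sigma$ and $\pi$, let $\theta$ be the automorphism of the $R$-algebra $R'$ defined by $X_{ip}\mapsto X_{\sigma(i)p}$ and $Y_{qj}\mapsto Y_{q\pi(j)}$. The map $1\otimes\theta$ is a $\theta$-semilinear bijection of $E'$, so it induces an automorphism of the lattice of $R'$-submodules. It sends $\psi_{ij}$ to $\psi_{\sigma(i)\pi(j)}$, as required.
\end{proof}

A \emph{Young diagram} is a finite set of cells that contains, together with $(i,j)$, every cell $(i',j')$ with $i'\leq i$ and $j'\leq j$. A \emph{plane partition} is an array $f=(f_{ij})_{i,j\geq1}$ of non-negative integers, almost all zero, that is non-increasing along rows and columns. Its \emph{size} is $|f|=\sum f_{ij}$ and its \emph{shape} is the Young diagram of the cells with $f_{ij}>0$.

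We order the cells row by row: $(p,q)<(i,j)$ if $p<i$, or if $p=i$ and $q<j$.

\begin{definition}\label{initial}
Let $\Phi$ be a coefficient matrix of a faithful module. The \emph{initial set} of $\Phi$ is the set $\lambda$ of the cells $c$ of $\Phi$ such that
$$\varphi_c\notin\m E+\langle\{d : d<c\}\rangle .$$
We put $\lambda_{<c}:=\{d\in\lambda: d<c\}$. The \emph{array of lengths} $f$ of $\Phi$ is defined by $f_c:=\delta(c\mid\lambda_{<c})$ for $c\in\lambda$, and by $f_c:=0$ for all other cells.
\end{definition}

\begin{proposition}\label{plane}
Let $\Phi$ be a coefficient matrix in general position of a faithful module. Then:

(i) the initial set $\lambda$ is a Young diagram with $\tau(R)$ cells;

(ii) the array of lengths $f$ is a plane partition of shape $\lambda$ and size $\ell(R)$.
\end{proposition}

\begin{proof}
(i) The entries of $\Phi$ generate $E$, by Remark \ref{existence}. By construction, those indexed by $\lambda$ give a basis of $E/\m E$. So $\lambda$ has $\mu(E)=\tau(R)$ cells.

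Suppose that a cell $(i,j)$ of $\Phi$ does not belong to $\lambda$. Then $\varphi_{ij}\in\m E+\langle B\rangle$, where $B$ consists of the first $i-1$ rows and of the cells $(i,q)$ with $q<j$. We apply Remark \ref{symmetry} twice. If $\Phi$ has a column $j+1$, the exchange of the columns $j$ and $j+1$ maps $B$ onto itself. Hence $\varphi_{i,j+1}\in\m E+\langle B\rangle$ and $(i,j+1)\notin\lambda$. If $\Phi$ has a row $i+1$, the exchange of the rows $i$ and $i+1$ maps $B$ to a set of cells that precede $(i+1,j)$. Hence $(i+1,j)\notin\lambda$. This proves that $\lambda$ is a Young diagram.

(ii) By Nakayama's lemma $\langle\lambda\rangle=E$, so the numbers $f_c$ add up to $\ell(E)=\ell(R)$. They are positive on $\lambda$ by the definition of the initial set.

Let $(i,j+1)\in\lambda$. Each of the first $i-1$ rows of $\lambda$ meets both the columns $j$ and $j+1$, so the exchange of these columns maps $\lambda_{<(i,j)}$ onto itself. By Remark \ref{symmetry} and Lemma \ref{delta}(i),
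$$f_{ij}=\delta\bigl((i,j+1)\mid\lambda_{<(i,j)}\bigr)\geq f_{i,j+1}.$$
Now let $(i+1,j)\in\lambda$. The exchange of the rows $i$ and $i+1$ maps $\lambda_{<(i,j)}$ onto the set $S$ formed by the first $i-1$ rows of $\lambda$ and by the cells $(i+1,q)$ with $q<j$. Since $S\subseteq\lambda_{<(i+1,j)}$, in the same way we get $f_{ij}=\delta((i+1,j)\mid S)\geq f_{i+1,j}$.
\end{proof}

\begin{example}\label{arrays}
(i) The matrix of Example \ref{schur} is in general position, as one sees by permuting the variables. Its initial set is the whole $b\times a$ rectangle. We have $f_{11}=2$, and $f_{ij}=1$ on the other cells of the rectangle.

(ii) Let $R=K[x,y]/(x,y)^2$ and $M=R/(y)\oplus R/(x)$. The diagonal matrix with entries $x^*,y^*$ is a coefficient matrix of $M$. Its initial set $\{(1,1),(2,2)\}$ is not a Young diagram. For the matrix given by Proposition \ref{generic}, the initial set is $\{(1,1),(1,2)\}$, with $f_{11}=2$ and $f_{12}=1$.
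\end{example}

\section{A lower bound for the length of a faithful module}

The whole plane partition of Proposition \ref{plane} measures the ring. In this section we prove that its first row and its first column give a lower bound for the module, and we draw the numerical consequences.

\begin{definition}
The \emph{weight} of a plane partition $f$ is
$$h(f):=\max\{f_{11},\,f_{12}+f_{21}\}+\sum_{j\geq2}f_{1j}+\sum_{i\geq2}f_{i1}.$$
\end{definition}

\begin{theorem}\label{hook}{\rm (Weight inequality)}
Let $M$ be a faithful module over an Artinian local ring $R$. There is a plane partition $f$ such that
$$\ell(R)=|f|\qquad\text{and}\qquad\ell(M)\geq h(f),$$
and whose shape has $\tau(R)$ cells, at most $\tau(M)$ rows and at most $\mu(M)$ columns.
\end{theorem}

\begin{proof}
Put $b=\tau(M)$ and $a=\mu(M)$. By Proposition \ref{generic} we may assume that $M\subseteq E^b$ is generated by the columns of a $b\times a$ matrix $\Phi$ in general position. Let $\lambda$ and $f$ be its initial set and its array of lengths. By Proposition \ref{plane}, only the inequality $\ell(M)\geq h(f)$ remains to be proved.

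Let $N_i\subseteq E$ be the module of the $i$-th coordinates of those vectors of $M$ whose first $i-1$ coordinates vanish. These modules are the successive quotients of a filtration of $M$, so that
$$\ell(M)=\ell(N_1)+\dots+\ell(N_b).$$
The module $N_1$ is generated by the first row of $\Phi$. Hence
\begin{equation}\label{first}
\ell(N_1)\geq f_{11}+\sum_{j\geq2}f_{1j}.
\end{equation}
Let $i\geq2$ with $(i,1)\in\lambda$, and let $S=\{(1,1),\dots,(i-1,1)\}\subseteq\lambda_{<(i,1)}$. Multiplying the first column by the elements of $\ann\langle S\rangle$, we see that $N_i$ contains $(\ann\langle S\rangle)\varphi_{i1}$. By Lemma \ref{delta}(ii) and (i),
\begin{equation}\label{others}
\ell(N_i)\geq\delta\bigl((i,1)\mid S\bigr)\geq f_{i1}.
\end{equation}
If $f_{11}\geq f_{12}+f_{21}$, it is enough to add \eqref{first} and the inequalities \eqref{others}.

Suppose now that $f_{11}<f_{12}+f_{21}$. As $f_{12}$ and $f_{21}$ do not exceed $f_{11}$, they are both positive, so $a\geq2$ and $b\geq2$. We improve the estimate for $N_2$ by using the second column as well. The module $N_2$ contains both
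$$P:=(\ann\varphi_{11})\,\varphi_{21}\qquad\text{and}\qquad Q:=(\ann\varphi_{12})\,\varphi_{22}.$$
By Lemma \ref{delta}(ii), the exchange of the first two columns and Lemma \ref{delta}(i),
$$\ell(Q)=\delta\bigl((2,2)\mid(1,2)\bigr)=\delta\bigl((2,1)\mid(1,1)\bigr)=\ell(P)\geq f_{21}.$$
On the other hand $P\cap Q\subseteq R\varphi_{21}\cap R\varphi_{22}$. By general position we have $\ell(R\varphi_{22})=\ell(R\varphi_{11})=f_{11}$ and $\delta((2,2)\mid(2,1))=\delta((1,2)\mid(1,1))=f_{12}$. Thus Lemma \ref{delta}(iii) gives $\ell(P\cap Q)\leq f_{11}-f_{12}$, and
\begin{equation}\label{second}
\ell(N_2)\geq\ell(P)+\ell(Q)-\ell(P\cap Q)\geq f_{21}+(f_{12}+f_{21}-f_{11}).
\end{equation}
Adding \eqref{first}, \eqref{second} and the inequalities \eqref{others} for $i\geq3$, we obtain $\ell(M)\geq h(f)$.
\end{proof}

By Example \ref{arrays}(i), the weight inequality is an equality for the Schur modules. The next lemma cuts an arbitrary plane partition into layers, each of which behaves numerically like a Schur module.

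\begin{lemma}\label{layers}
Let $f$ be a plane partition of shape $\lambda$. There are integers $k,N\geq0$ and non-empty Young diagrams $\lambda^1,\dots,\lambda^N\subseteq\lambda$ such that, if $\lambda^s$ has $\alpha_s$ rows and $\beta_s$ columns, then
$$h(f)=k+\sum_{s=1}^N(\alpha_s+\beta_s)\qquad\text{and}\qquad|f|\leq k+\sum_{s=1}^N\bigl(1+|\lambda^s|\bigr).$$
\end{lemma}

\begin{proof}
Let $N:=f_{22}$ and $\lambda^s:=\{(i,j):f_{ij}\geq s\}$ for $1\leq s\leq N$. Put
$$r:=\sum_{i,j}\max\{f_{ij}-N,0\},\qquad \varepsilon:=\max\{f_{12}+f_{21}-f_{11},0\}.$$
Then $|f|=r+\sum_s|\lambda^s|$. Since $f_{ij}\leq N$ for $i,j\geq2$, only the cells in the union of the first row and the first column contribute to $r$. The diagram $\lambda^s$ has $\alpha_s+\beta_s-1$ cells in this union. Therefore
$$h(f)=\varepsilon+r+\sum_{s=1}^N(\alpha_s+\beta_s-1).$$
With $k:=r+\varepsilon-N$ we get the stated formula for $h(f)$, and also
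$$|f|=k-\varepsilon+\sum_{s=1}^N\bigl(1+|\lambda^s|\bigr).$$
Finally $r\geq f_{11}-N$, so that $k\geq f_{11}+\varepsilon-2N\geq f_{12}+f_{21}-2f_{22}\geq0$.
\end{proof}

\begin{remark}\label{super}
By juxtaposing partitions we get $D(n,t)+D(n',t)\leq D(n+n',t)$. In particular, $D(n,t)$ is increasing in $n$.
\end{remark}

\begin{corollary}\label{upper}
If $\tau(R)\leq t$ and $M$ is a faithful $R$-module, then $\ell(R)\leq D(\ell(M),t)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{layers} to the plane partition of Theorem \ref{hook} and put $n_s=\alpha_s+\beta_s$. We have $|\lambda^s|\leq t$ and $|\lambda^s|\leq\alpha_s\beta_s\leq\lfloor n_s^2/4\rfloor$, hence $1+|\lambda^s|\leq g_t(n_s)$. The numbers $n_1,\dots,n_N$, together with $k$ parts equal to $1$, form a partition of $h(f)$. Since $g_t(1)=1$, we conclude that
$$\ell(R)=|f|\leq D(h(f),t)\leq D(\ell(M),t).\qedhere$$
\end{proof}

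\section{Rings of maximal length}

In this section we go back from plane partitions to rings and modules, so proving that the bound of Corollary \ref{upper} is attained for all $n$ and $t$.

\begin{proposition}\label{realization}{\rm (Realization of plane partitions)}
Let $A$ be a discrete valuation ring and let $f$ be a non-zero plane partition with $f_{11}\geq f_{12}+f_{21}$. Suppose that its shape $\lambda$ has $\alpha$ rows and $\beta$ columns. Then there are an Artinian local $A$-algebra $R$, with the same residue field as $A$, and a faithful $R$-module $M$ such that
$$\ell(R)=|f|,\quad\ell(M)=h(f),\quad\tau(R)\leq|\lambda|,\quad\tau(M)\leq\alpha,\quad\mu(M)\leq\beta.$$
\end{proposition}

\begin{proof}
Let $z$ be a uniformizer of $A$. Consider the cyclic modules $C=A/(z^{f_{11}})$, $U_j=A/(z^{f_{1j}})$ for $2\leq j\leq\beta$ and $V_i=A/(z^{f_{i1}})$ for $2\leq i\leq\alpha$. The module
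$$M:=C\oplus U_2\oplus\dots\oplus U_\beta\oplus V_2\oplus\dots\oplus V_\alpha$$
has length $h(f)$ over $A$. We agree that both $U_1$ and $V_1$ denote the summand $C$, and we write $u_j$ and $v_i$ for the classes of $1$ in $U_j$ and $V_i$.

For every cell $(i,j)\neq(1,1)$ of $\lambda$, let $w_{ij}$ be the $A$-linear endomorphism of $M$ that vanishes on the summands other than $U_j$ and satisfies
$$w_{ij}(u_j)=z^{f_{i1}-f_{ij}}\,v_i .$$
It is well defined because $f_{ij}\leq f_{i1}$ and $f_{ij}\leq f_{1j}$, and $Aw_{ij}\cong A/(z^{f_{ij}})$. All products of two of these maps vanish. Indeed, the only products to be checked are $w_{i1}w_{1j}$ with $i,j\geq2$. Such a product sends $u_j$ to $z^{f_{11}-f_{1j}}v_i$, which is zero because $f_{11}-f_{1j}\geq f_{11}-f_{12}\geq f_{21}\geq f_{i1}$.

Therefore $R:=A\cdot\mathrm{id}_M+\sum Aw_{ij}$ is a commutative ring that acts faithfully on $M$. It is local with residue field $A/(z)$, so lengths over $R$ and over $A$ coincide. The maps $w_{ij}$ lie in pairwise distinct off-diagonal blocks, and hence
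$$R\cong\bigoplus_{(i,j)\in\lambda}A/(z^{f_{ij}})$$
as an $A$-module. Thus $\ell(R)=|f|$, and the socle of $R$ is contained in $(0:_Rz)$, which has length $|\lambda|$.

The elements $u_1,\dots,u_\beta$ generate $M$ over $R$, because $v_i=w_{i1}u_1$ for $i\geq2$. For $j\geq2$ the map $w_{1j}$ is injective on $U_j$. So the socle of $M$ lies in the kernel of $z$ on $V_1\oplus\dots\oplus V_\alpha$, which has length $\alpha$.
\end{proof}

\begin{theorem}\label{main}{\rm (Maximal length for a given type)}
Let $n$ and $t$ be positive integers. Every Artinian local ring of type at most $t$ with a faithful module of length $n$ has length at most $D(n,t)$. For every field $K$, this value is attained by a local $K$-algebra with residue field $K$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{upper}. For the second one, consider the rectangles with $\lfloor m/2\rfloor$ rows and $\lceil m/2\rceil$ columns, for $m\geq2$. They have $\lfloor m^2/4\rfloor$ cells, and each of them is obtained from the previous one by adding a column or a row. We list all cells by following this sequence of rectangles, reading each new column from top to bottom and each new row from left to right. Every initial segment of the list is a Young diagram.

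Choose a partition $n=n_1+\dots+n_p$ with $\sum_sg_t(n_s)=D(n,t)$. Let $\lambda^s$ consist of the first $g_t(n_s)-1$ cells of the list. It is empty if $n_s=1$, and in every case it has at most $n_s-1$ cells in the union of the first row and the first column. Let $f$ be the sum of the characteristic functions of $\lambda^1,\dots,\lambda^p$, with $p$ added to the entry $(1,1)$.

Then $f$ is a plane partition of size $D(n,t)$, whose shape is an initial segment with at most $t$ cells. If $p'$ of the diagrams $\lambda^s$ are non-empty, we have
$$f_{11}=p+p'\geq2p'\geq f_{12}+f_{21}.$$
Hence $h(f)\leq p+\sum_s(n_s-1)=n$. Proposition \ref{realization} with $A=K[[z]]$ gives a ring of length $D(n,t)$ and type at most $t$ with a faithful module $M$ of length $h(f)$. The module $M\oplus K^{n-h(f)}$ is faithful of length $n$.
\end{proof}

The maximum that defines $D(n,t)$ can be restricted to few partitions. Put $\gamma(0):=0$ and $\gamma(m):=\lfloor m^2/4\rfloor+1$ for $m\geq1$. The successive differences of $\gamma$ are $1,1,1,2,2,3,3,\dots$, so $\gamma$ is convex. As $\gamma(0)=0$, it follows that $\gamma(m)/m$ is non-decreasing and that $\gamma$ is superadditive.

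\begin{corollary}\label{constant}
Let $t\geq1$ and $c:=\lceil2\sqrt t\,\rceil$. Then:

(i) $D(n,t)$ is the maximum of $x(t+1)+y\,\gamma(c-1)+\gamma(m)$ over the non-negative integers $x,y,m$ such that $xc+y(c-1)+m=n$ and $m<c-1$;

(ii) the least constant $\rho(t)$ such that $\ell(R)\leq\rho(t)\,\ell(M)$ for every faithful module $M$ over an Artinian local ring $R$ of type at most $t$ is
$$\rho(t)=\max\left\{\frac{t+1}{c},\ \frac{\lfloor(c-1)^2/4\rfloor+1}{c-1}\right\}.$$
\end{corollary}

\begin{proof}
We have $g_t(m)=\gamma(m)$ for $m<c$ and $g_t(m)=t+1$ for $m\geq c$.

(i) An optimal partition has no part $m>c$, because replacing it by $c$ and $m-c$ would increase the sum. By convexity, two parts $m\leq m'<c-1$ can be replaced by $m-1$ and $m'+1$ without decreasing the sum; a part equal to $0$ is discarded. This operation increases the sum of the squares of the parts. After finitely many steps, at most one part is smaller than $c-1$.

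(ii) By Theorem \ref{main}, $\rho(t)=\sup_nD(n,t)/n=\max_mg_t(m)/m$. The quotient $g_t(m)/m$ is non-decreasing for $m\leq c-1$ and decreasing for $m\geq c$.
\end{proof}

\begin{remark}
(1) For $t\leq3$ we find $\rho(t)=1$, which is Gulliksen's theorem \cite{Gu}.

(2) Since $g_t\leq\gamma$ and $\gamma$ is superadditive, $D(n,t)\leq\lfloor n^2/4\rfloor+1$ for every $t$, with equality when $t\geq\lfloor n^2/4\rfloor$. This is the theorem of Schur, Jacobson and Cowsik \cite{Sc,Ja,Co}.

(3) Taking for $A$ the ring of $p$-adic integers in Proposition \ref{realization}, we obtain extremal rings of endomorphisms of finite abelian $p$-groups.
\end{remark}

Theorem \ref{hook} also gives the best constant when the number of generators and the socle of the module are bounded.

\begin{corollary}\label{three}
Let $t,a,b$ be positive integers and let $M$ be a faithful module over an Artinian local ring $R$, with $\tau(R)\leq t$, $\mu(M)\leq a$ and $\tau(M)\leq b$. Then
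$$\frac{\ell(R)}{\ell(M)}\leq\max\left\{\frac{1+\min\{t,\alpha\beta\}}{\alpha+\beta}\ :\ 1\leq\alpha\leq b,\ 1\leq\beta\leq a\right\},$$
and equality occurs for some $R$ and $M$. In particular, whatever the type of $R$ is, we have the optimal inequality $(a+b)\,\ell(R)\leq(ab+1)\,\ell(M)$.
\end{corollary}

\begin{proof}
The maximum is at least $1$, its value for $\alpha=\beta=1$. So the inequality follows from Theorem \ref{hook} and Lemma \ref{layers}, where $\alpha_s\leq b$, $\beta_s\leq a$ and $|\lambda^s|\leq\min\{t,\alpha_s\beta_s\}$.

Now let $\alpha,\beta$ realize the maximum, and choose a Young diagram with $\min\{t,\alpha\beta\}$ cells in the $\alpha\times\beta$ rectangle. Let $f_{11}=2$ and let $f_{ij}=1$ on its other cells. Then $|f|=1+\min\{t,\alpha\beta\}$ and $h(f)\leq\alpha+\beta$, so Proposition \ref{realization} provides a case of equality.

For the last assertion, the quotient
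$$\frac{\alpha\beta+1}{\alpha+\beta}=\beta-\frac{\beta^2-1}{\alpha+\beta}$$
is non-decreasing in $\alpha$ and, by symmetry, in $\beta$. Equality holds for the Schur modules.
\end{proof}

The superadditivity of $D$ extends Theorem \ref{main} to rings that are not local or not Artinian.

\begin{corollary}
(i) Let $R$ be a commutative unital algebra of $n\times n$ matrices over a field $K$. If all the local factors of $R$ have type at most $t$, then $\dim_KR\leq D(n,t)$.

(ii) Let $(S,\mathfrak n)$ be a Noetherian local ring, $\mathfrak q$ an $\mathfrak n$-primary ideal and $M$ a faithful $S$-module. If $\tau(S_{\mathfrak p})\leq t$ for every prime $\mathfrak p$ with $\dim S/\mathfrak p=\dim S$, then the Hilbert--Samuel multiplicities satisfy $e(\mathfrak q,S)\leq D(e(\mathfrak q,M),t)$.
\end{corollary}

\begin{proof}
(i) Write $R=\prod R_i$ with $R_i$ local and, accordingly, $K^n=\bigoplus M_i$. Each $M_i$ is faithful over $R_i$. If $d_i$ is the degree over $K$ of the residue field of $R_i$, then by Theorem \ref{main} and Remark \ref{super}
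$$\dim_KR=\sum d_i\,\ell(R_i)\leq\sum d_i\,D(\ell(M_i),t)\leq D\Bigl(\sum d_i\,\ell(M_i),\,t\Bigr)=D(n,t).$$

(ii) Each $M_{\mathfrak p}$ is faithful over the Artinian ring $S_{\mathfrak p}$. We argue as in (i), using for $M$ and for $S$ the formula $e(\mathfrak q,M)=\sum_{\mathfrak p}e(\mathfrak q,S/\mathfrak p)\,\ell(M_{\mathfrak p})$, where $\mathfrak p$ runs over the primes in the statement \cite[Chapter 4]{BH}.
\end{proof}

In Theorem \ref{main} the hypothesis on the type must concern the ring that acts faithfully. The next example shows that the conclusion fails for its quotients, already in type $2$. Hence the theorem cannot be deduced only from a lower bound for $\ell(M)$ by an invariant of $R$ that does not increase on passing to quotients.

\begin{example}
Let $K\oplus P$ and $K\oplus Q$ be the rings of Example \ref{schur} of formats $3\times3$ and $4\times4$, so that $\dim P=9$ and $\dim Q=16$. Their tensor product is a graded ring $K\oplus T_1\oplus T_2$, with $T_1=P\oplus Q$ and $T_2=P\otimes Q$. It acts faithfully on the tensor product $W_0\oplus W_1\oplus W_2$ of the two Schur modules, whose graded pieces have dimensions $12$, $24$, $12$.

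Let $M=W_0\oplus W_1^{22}\oplus W_2$, which has dimension $552$. For $x\in T_1$ and $1\leq\nu\leq22$, let $x_\nu$ act as $x$ from $W_0$ to the $\nu$-th copy of $W_1$ and from that copy to $W_2$, and as zero on the other summands. Then $x_\nu y_\nu=xy$, and $x_\nu y_{\nu'}=0$ for $\nu\neq\nu'$. So $M$ is a faithful module over a commutative local ring $R=K\oplus T_1^{22}\oplus T_2$.

Fix bases $p_i$ of $P$ and $q_j$ of $Q$, and let $J\subseteq T_2$ be the common kernel of the two forms $\sum_{i=1}^9p_i^*\otimes q_i^*$ and $\sum_{i=1}^9p_i^*\otimes q_{i+7}^*$. It is an ideal, because $T_2$ lies in the socle. No non-zero element of $P$ or of $Q$ pairs trivially under both forms. Therefore the socle of $R/J$ is $T_2/J$. Thus $R/J$ has type $2$ and length $1+22\cdot25+2=553>\ell(M)$.
\end{example}

\section*{Appendix: first values and an extremal algebra}

Corollary \ref{constant} gives the following optimal constants:
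$$
\begin{array}{c|cccccccccc}
t&\leq3&4&5&6&7&8&9&10&11&12\\ \hline
\rho(t)&1&5/4&5/4&7/5&7/5&3/2&5/3&5/3&12/7&13/7
\end{array}
$$
The first values of $D(n,t)$ are the following, where the last line is Schur's bound:
$$
\begin{array}{l|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\ \hline
t\leq3&4&5&6&7&8&9&10&11&12\\
t=4,5&5&6&7&8&10&11&12&13&15\\
t=6,7&5&7&8&9&10&12&14&15&16\\
t=8&5&7&9&10&11&12&14&16&18\\
t=9&5&7&10&11&12&13&15&17&20\\
t\geq36&5&7&10&13&17&21&26&31&37
\end{array}
$$

Let us describe a local algebra that attains $D(9,6)=12$. We use the partition $9=5+4$, for which $g_6(5)+g_6(4)=7+5$. The two diagrams in the proof of Theorem \ref{main} are the rectangles $2\times3$ and $2\times2$, and they give
$$f=\begin{pmatrix}4&2&1\\2&2&1\end{pmatrix},\qquad|f|=12,\qquad h(f)=9.$$
The ring $R$ of Proposition \ref{realization} is the quotient of $K[z,w_{12},w_{13},w_{21},w_{22},w_{23}]$ by the ideal
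$$(z^4,\ z^2w_{12},\ zw_{13},\ z^2w_{21},\ z^2w_{22},\ zw_{23})+(w_{12},w_{13},w_{21},w_{22},w_{23})^2.$$
In the basis $u_1,zu_1,z^2u_1,z^3u_1,u_2,zu_2,u_3,v_2,zv_2$ of $M$, the element
$$\sum_{i=0}^3p_iz^i+(q_0+q_1z)w_{12}+rw_{13}+(s_0+s_1z)w_{21}+(x_0+x_1z)w_{22}+yw_{23}$$
acts by the matrix
$$
\left(\begin{array}{cccc|cc|c|cc}
p_0&0&0&0&0&0&0&0&0\\
p_1&p_0&0&0&0&0&0&0&0\\
p_2&p_1&p_0&0&q_0&0&0&0&0\\
p_3&p_2&p_1&p_0&q_1&q_0&r&0&0\\ \hline
0&0&0&0&p_0&0&0&0&0\\
0&0&0&0&p_1&p_0&0&0&0\\ \hline
0&0&0&0&0&0&p_0&0&0\\ \hline
s_0&0&0&0&x_0&0&0&p_0&0\\
s_1&s_0&0&0&x_1&x_0&y&p_1&p_0
\end{array}\right).
$$
The twelve parameters are independent, and the socle corresponds to the six parameters $p_3,q_1,r,s_1,x_1,y$. By Theorem \ref{main}, no local ring of type at most $6$ with a faithful module of length $9$ is longer, although Schur's bound for this length is $21$.

\end{document}
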